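# Arbitrary Chern numbers from the relative phase of a two-frequency drive

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relative phase between two driving frequencies is known to switch a two-band lattice between the Chern numbers $0$ and $\pm1$. We show that it can select any integer. We take the nearest-neighbour hexagonal (brick-wall) lattice and the $1\omega$–$2\omega$ waveform of Wang *et al.* [Phys. Rev. A **107**, 043309 (2023)], and derive the Floquet operator for strong, slow driving with a controlled error. For every $N$ we give one frequency and one set of amplitudes for which a sweep of the relative phase produces all Chern numbers from $-N$ to $N$. The quasienergy gaps are at least of order $t/[N^3\ln(N+1)]$, where $t$ is the tunnelling energy. A power-law decay is unavoidable: no uniform periodic force gives a gap above $\pi^{3/2}t/\sqrt{|C|}$ at Chern number $C$. A piecewise drive attains this scaling on the regular honeycomb lattice.

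## I. Introduction

The Chern number $C$ of a band determines its quantised Hall response. A non-zero value requires no net magnetic field [1] and can be induced by periodic driving [2,3]. A second driving frequency adds a convenient control parameter, the relative phase. In one dimension this phase has been used to operate topological pumps [4,5] and, recently, to control the winding numbers of individual gaps [6]. In two dimensions, bichromatic driving tunes Haldane-type models [7,8]. Wang, Walter, Jotzu and Viebahn [9] showed that driving phases alone induce topological transitions in inversion-symmetric lattices, between phases with $C=0$ and $\pm1$. A phase-controlled transition from total Chern number $1$ to $2$ has since been predicted in a spinful antiferromagnet [10].

Larger invariants have been obtained by other means. They appear in honeycomb lattices under single-frequency driving at low frequency, where they have been studied perturbatively and numerically [11,12]. Kicked and quenched models reach large Chern numbers [13,14] and arbitrarily many edge modes [15]. These protocols switch individual terms of the Hamiltonian and are tuned through pulse strengths or durations. To our knowledge, it has remained open whether a smooth, uniform two-tone force can produce every Chern number, whether its phase alone can select among them, and how large a gap can be guaranteed.

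In this work we answer the first two questions affirmatively for the hexagonal model of ref. [9], and give a power-law guarantee for the gap. The construction combines dynamical localisation [16] along one lattice direction with Stückelberg-type interference [17] of tunnelling events along the other. The resulting Floquet operator contains a large rotation angle proportional to the sine of a quasimomentum, a feature also exploited in the quenched model of ref. [15]. We then determine how the largest possible gap scales with $C$ when the waveform is unrestricted.

Section II defines the model and the drive. Section III gives the effective Hamiltonian, its phase diagram and the main result. Section IV treats arbitrary waveforms. The proofs are in the appendices.

## II. $1\omega$–$2\omega$ driving of the hexagonal lattice

*Tight-binding Hamiltonian.* A uniform force enters the nearest-neighbour model through Peierls phases $\theta_i(\tau)$,

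$$
H(\mathbf q,\tau)=\sum_{i=1}^3 t_i\,S\big(\mathbf q\cdot\mathbf b_i+\theta_i(\tau)\big),\qquad S(\alpha)=\sigma_x\cos\alpha+\sigma_y\sin\alpha . \tag{1}
$$

In the brick-wall configuration of ref. [9], $\mathbf b_2=\mathbf b_1+\mathbf b_3$, $\theta_1=-\theta_3\equiv\theta_y$ and $\theta_2\equiv\theta_x$. We take $t_1=t_3=t>0$ and any $t_2>0$, which includes the isotropic case considered there.

Let $x=\mathbf q\cdot(\mathbf b_1+\mathbf b_3)/2$ and $y=\mathbf q\cdot(\mathbf b_1-\mathbf b_3)/2$. A rotation by $x$ about the $z$ axis gives

$$
H=2t\cos(y+\theta_y)\,\sigma_x+t_2\,S(x+\theta_x). \tag{2}
$$

The first term describes chains running along $y$, and the second couples them. The torus $0\le x,y<2\pi$ covers the Brillouin zone twice.

*Driving waveform.* With $s=\omega\tau$, we use

$$
\begin{aligned}
\theta_x&=K\cos s+K_{x2}\sin(2s+\varphi),\\
\theta_y&=K_{y1}\sin s+K_{y2}\sin(2s+\varphi).
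\end{aligned}\tag{3}
$$

This is an elliptical field at $1\omega$ plus a linear field at $2\omega$, with relative phase $\varphi$. Up to the origin of time, it belongs to the family of waveforms in ref. [9].

*Chern number and gap.* We write the exact one-period propagator as

$$
U=\cos E-i\sin E\;\mathbf n\cdot\boldsymbol\sigma,\qquad 0\le E\le\pi .
$$

The quasienergies are $\pm\hbar\omega E/2\pi$. We denote by $\Delta$ the smaller of the two gaps, at quasienergy zero and at the zone edge. If $\Delta>0$, the two bands have Chern numbers $\pm C$, with

$$
C=\frac1{4\pi}\int_{\rm BZ}\mathbf n\cdot(\partial_x\mathbf n\times\partial_y\mathbf n)\,dx\,dy . \tag{4}
$$

Conjugating $U$ by a smooth periodic unitary changes neither $C$ nor $\Delta$.

## III. Strongly driven hexagonal lattice

We work outside the range of the high-frequency expansion, with $\hbar\omega$ of order $t$ or smaller and $K\gg1$. The amplitude $K_{y1}$ is set close to the first zero $j_0\simeq2.405$ of the Bessel function $J_0$. A particle then makes a long excursion along its chain and almost returns after one period. The strong force along $x$ suppresses tunnelling between chains except near $s=0$ and $s=\pi$, where this force vanishes. These two tunnelling events occur at different points of the excursion and interfere.

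*Effective Hamiltonian.* Let $R=t/\hbar\omega$ and $\mathcal H=\pi^{-1}\int_0^\pi\sin(j_0\sin s)\,ds\simeq0.75$. We parametrise the drive by

$$
\begin{aligned}
\rho&=2\pi\mathcal HR, & \gamma&=\frac{t_2}{\hbar\omega}\sqrt{\frac{2\pi}{K}}, & \kappa&=\frac{2K_{x2}^2}{K},\\
a&=\frac{2\pi R}{\gamma}J_0(K_{y1}), & b&=-\frac{2\pi R}{\gamma}K_{y2}J_2(K_{y1}), & \beta&=K-\frac\pi4+\kappa\cos^2\varphi .
\end{aligned}\tag{5}
$$

Here $\rho$ measures the length of the excursion and $\gamma$ the strength of a tunnelling event. For given $a$, we take the solution $K_{y1}$ closest to $j_0$.

Suppose that $K$ is large, $\rho\ge1$, $\gamma\le1$, $|a|,|b|\le1$ and $\kappa\le\pi$. After a smooth periodic change of basis and a shift of the origin of $x$,

$$
U=1-2i\gamma\,\mathbf d\cdot\boldsymbol\sigma+O(\gamma^2\ln K), \tag{6}
$$

where

$$
\mathbf d=\begin{pmatrix}m(y)+\cos\beta\cos x\\ \cos\beta\,\sin x\,\cos X\\ -\sin\beta\,\cos x\,\sin X\end{pmatrix},\qquad
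\begin{aligned}X&=\rho\sin y,\\ m(y)&=a\cos y+b\sin\varphi\sin y .\end{aligned} \tag{7}
$$

This is derived in Appendix A. Throughout, implied constants depend only on $t_2/t$. In particular, the error in Eq. (6) is uniform in $\rho$, $\varphi$ and the quasimomentum.

*Phase diagram.* Assume $\sin2\beta\ne0$ and $2\rho/\pi\notin\mathbb Z$. For each integer $|\ell|<2\rho/\pi$, define $y_\ell\in(-\pi/2,\pi/2)$ by $\rho\sin y_\ell=\ell\pi/2$, and put $m_\ell=m(y_\ell)$. Appendix B shows that

$$
C=\operatorname{sgn}(\sin2\beta)\Bigg[\sum_{\ell\ \rm odd}\operatorname{sgn}m_\ell-\sum_{\substack{\ell\ \rm even\\ |m_\ell|>|\cos\beta|}}\operatorname{sgn}m_\ell\Bigg]. \tag{8}
$$

The phase boundaries are $m_\ell=0$ for odd $\ell$, and $|m_\ell|=|\cos\beta|$ for even $\ell$. Equation (8) holds for the exact dynamics whenever $\gamma\ln K$ is at most a sufficiently small constant times $\min|\mathbf d|$. In that case

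$$
\Delta\ge\frac{\hbar\omega\gamma}{\pi}\min|\mathbf d| . \tag{9}
$$

*Single-frequency elliptical driving.* Without the second tone, $b=\kappa=0$. For $\rho<\pi/2$ only $\ell=0$ contributes, and Eq. (8) gives the familiar values $0$ and $\pm1$. Larger $\rho$ gives larger Chern numbers. However, $\beta$ can then be changed only through the amplitude $K$. Inversion symmetry also forces $m_\ell=m_{-\ell}$, so the terms with $\ell\neq0$ change in pairs.

*Two-frequency driving.* The second tone removes both restrictions. Its $x$ component makes $\beta$ depend on $\varphi$, and its $y$ component splits $m_\ell$ from $m_{-\ell}$. Fix an integer $N\ge1$, put $\Lambda=N+5/4$, and choose

$$
\hbar\omega=\frac{2\mathcal H\,t}{\Lambda},\qquad a=\frac12,\qquad b=\frac1{8\Lambda},\qquad \kappa=\pi . \tag{10}
$$

Let $K$ be the smallest number in $\pi/4+2\pi\mathbb Z$ that exceeds $A\Lambda^4\ln^2\Lambda$, with $A$ a constant. The frequency and all four amplitudes are now fixed, and $\beta=\pi\cos^2\varphi$ modulo $2\pi$.

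**Main result.** *There are constants $A,c>0$, depending only on $t_2/t$, with the following property. For every $N\ge1$ and every integer $n$ with $|n|\le N$, the range $\pi/6<\varphi<\pi/3$ contains an interval of length at least $c/N$ on which the exact Floquet bands satisfy*

$$
C=n,\qquad \Delta\ge\frac{c\,t}{N^3\ln(N+1)} . \tag{11}
$$

The proof is in Appendix C. The mechanism is visible in Eq. (8). All $m_\ell$ are positive, and those with even $\ell$ form a ladder of distinct thresholds. As $\varphi$ moves away from $\pi/4$, $|\cos\beta|$ grows and passes these thresholds one at a time, changing $C$ by one at each. The sign of $\sin2\beta$ is opposite on the two sides of $\pi/4$, so both signs of $C$ occur.

If only a single large Chern number is wanted, the gap can be improved. Every even $C\ge4$ is obtained with $\Delta\ge c\,t/(C^2\ln C)$ (Appendix C).

*Edge modes.* The gap at the zone edge stays open when $t_2$ is reduced to zero at fixed drive, because $U$ remains close to the identity. The system then consists of decoupled chains, so the winding number of that gap vanishes. A band's Chern number is the difference of the winding numbers of the adjacent gaps [18]. The gap at zero therefore carries $|C|$ net chiral modes per edge.

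*Experimental implementation.* The scheme needs only a uniform force with two phase-locked harmonics. The tunnelling amplitudes of the underlying lattice are not modulated, and no sublattice offset is required. Perturbations of the Bloch Hamiltonian with norm below $\Delta/2$ cannot change $C$.

The cost is a strong force. The peak energy drop across an interchain bond is about $K\hbar\omega$, which scales as $tN^3\ln^2(N+1)$. It must remain small compared with the distance to higher bands, so larger $N$ requires a deeper lattice. We have not evaluated $A$ or $c$, and Eq. (11) is a statement about the tight-binding model.

## IV. Gap sizes under arbitrary driving

The decrease of the gap with $|C|$ is not peculiar to two-tone driving. For Eq. (1) with any bond geometry, any periodic Peierls phases and any period,

$$
\Delta\le\pi^{3/2}\sqrt{\frac{t_1t_3}{|C|}} . \tag{12}
$$

The bound involves neither the frequency nor the strength of the drive. It is a driven counterpart of the topological gap bounds that Onishi and Fu derived from optical sum rules for static systems [19].

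The exponent in Eq. (12) is optimal. On the regular $120^\circ$ honeycomb lattice with equal tunnelling $t$, for every integer $n\geq1$ there is a uniform periodic force with

$$
|C|=n^2,\qquad\Delta\ge c'\,t/n, \tag{13}
$$

where $c'>0$ is independent of $n$. This force is a sequence of bursts of linear shaking that activate one bond at a time, following refs. [20,21]. Both statements are proved in Appendix D.

## V. Conclusion

Phase control of a $1\omega$–$2\omega$ drive is not limited to $C=0,\pm1$. In the nearest-neighbour brick-wall lattice, one phase sweep at fixed frequency and amplitudes covers any prescribed finite range of Chern numbers. The phase diagram has a closed form, and the gaps decrease only as a power of the range. For unrestricted waveforms on the regular honeycomb lattice, the optimal scaling of the gap is $|C|^{-1/2}$.

Two questions remain. The best gap exponent for two tones is not determined by Eqs. (11) and (12). Our two-tone construction also uses the collinear bonds of the brick wall, and we have not extended it to graphene or to the resonant triangular scheme of ref. [9].

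## Appendix A: Derivation of the Floquet operator

In units of $\hbar\omega$, write $H=H_c+V$, with

$$
H_c=2R\cos(y+\theta_y)\,\sigma_x,\qquad V=R_2\,S(x+\theta_x),\qquad R_2=t_2/\hbar\omega .
$$

We use the period $-\pi/2\le s\le3\pi/2$. Other starting times give unitarily equivalent propagators. Since $\rho\ge1$, the quantities $R_2/K$, $RR_2/K$ and $R_2^2/K$ are all $O(\gamma^2)$. Since $J_0'(j_0)$ and $J_2(j_0)$ are non-zero, $K_{y1}-j_0$ and $K_{y2}$ are $O(\gamma/R)$.

*Motion along the chains.* The operators $H_c(s)$ commute and generate $e^{-i\Phi(s)\sigma_x}$, where

$$
\Phi(s)=2R\int_{-\pi/2}^s\cos(y+\theta_y)\,ds' .
$$

The period average of $e^{i\theta_y}$ is $J_0(K_{y1})+iK_{y2}J_2(K_{y1})\sin\varphi+O(K_{y2}^2)$. Moreover, $\int_0^\pi e^{ij_0\sin s}ds=i\pi\mathcal H$. Hence

$$
\Phi(3\pi/2)=2\gamma\,m(y)+O(\gamma^2),\qquad \Phi(0)-\Phi(\pi)=X+O(\gamma). \tag{A1}
$$

*Oscillatory integrals.* Because $K_{x2}=O(\sqrt K)$, the function $\theta_x/K$ and each of its derivatives differ from those of $\cos s$ by $O(K^{-1/2})$. Thus $\theta_x$ has one non-degenerate maximum near $0$ and one minimum near $\pi$. Taylor expansion gives the extremal values

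$$
K_{x2}\sin\varphi\pm(K+\kappa\cos^2\varphi)+O(K^{-1/2}),
$$

with second derivatives $\mp K[1+O(K^{-1/2})]$.

The stationary-phase formula [22] applies uniformly on each half period. Its remainder, including the endpoint terms, is $O(1/K)$. Absorbing $K_{x2}\sin\varphi$ into $x$, we obtain

$$
\begin{aligned}
V_0&\equiv\int_{-\pi/2}^{\pi/2}V\,ds=\gamma S(x+\beta)+O(\gamma^2),\\
V_\pi&\equiv\int_{\pi/2}^{3\pi/2}V\,ds=\gamma S(x-\beta)+O(\gamma^2).
\end{aligned}\tag{A2}
$$

We also need a bound on partial integrals. Each quarter period has one end $s_1\in\{0,\pi\}$ and one end $s_0$ at an odd multiple of $\pi/2$. On that quarter define $B(s)=\int_{s_0}^sV\,ds'$ and $u=|s-s_1|$.

For $u\ge8K^{-1/2}$ and large $K$ we have $|\theta_x'|\ge Ku/\pi$ and $|\theta_x''|\le2K$. One integration by parts then bounds $\int_{s_0}^s e^{i\theta_x}ds'$ by $O(1/(Ku))$. The remaining interval has length $O(K^{-1/2})$. Therefore

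$$
\|B(s)\|=O\!\Big(R_2\min\big\{K^{-1/2},(Ku)^{-1}\big\}\Big).
$$

It follows that

$$
\|B\|=O(\gamma),\qquad \int\|B\|\,ds=O(R_2\ln K/K). \tag{A3}
$$

*Propagator.* Let $U(s)$ be the exact propagator from $-\pi/2$. On each quarter put $Y=e^{i\Phi\sigma_x}(1+iB)U(s)$. Differentiation gives the identity

$$
Y'=e^{i\Phi\sigma_x}\big([B,H_c]+BV\big)U(s).
$$

By Eq. (A3), $Y$ changes across the quarter by at most $(4R+R_2)\int\|B\|\,ds=O(\gamma^2\ln K)$.

Now $B(s_0)=0$ and $(1+iB)^{-1}=1-iB+O(\gamma^2)$. Joining the two quarters that meet at $s_1$ shows that, across this half period, $e^{i\Phi(s)\sigma_x}U(s)$ is multiplied from the left by

$$
1-i\,e^{i\Phi(s_1)\sigma_x}V_{s_1}e^{-i\Phi(s_1)\sigma_x}+O(\gamma^2\ln K).
$$

We multiply the two half periods and conjugate with $G=e^{-i[\Phi(0)+\Phi(\pi)]\sigma_x/2}$, which is smooth and periodic in $y$. Equations (A1) and (A2) yield

$$
GUG^\dagger=1-2i\gamma\,m\,\sigma_x-i\gamma\sum_\pm e^{\pm iX\sigma_x/2}S(x\pm\beta)e^{\mp iX\sigma_x/2}+O(\gamma^2\ln K).
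$$

Inserting $e^{\pm iX\sigma_x/2}\sigma_ye^{\mp iX\sigma_x/2}=\sigma_y\cos X\mp\sigma_z\sin X$ gives Eqs. (6) and (7).

## Appendix B: Evaluation of the Chern number

By Eq. (6), in the new basis $\sin E\,\mathbf n=2\gamma\mathbf d+O(\gamma^2\ln K)$ and $\cos E=1+O(\gamma^2\ln K)$. Suppose that these errors are below $\gamma\min|\mathbf d|$ and that $\gamma\ln K$ is small. Then the straight line from $\sin E\,\mathbf n$ to $2\gamma\mathbf d$ never passes through zero, so $\mathbf n$ is homotopic to $\mathbf d/|\mathbf d|$. Furthermore $\gamma\min|\mathbf d|\le E<\pi/2$, which proves Eq. (9).

On the doubled zone the degree of $\mathbf d/|\mathbf d|$ is $2C$. We compute it by counting the preimages of the two poles on the $x$ axis, as in ref. [23]:

$$
2C=\frac12\sum_{d_y=d_z=0}\operatorname{sgn}(d_x)\operatorname{sgn}(\mathcal J).
$$

The Jacobian is

$$
\mathcal J=\frac{\partial(d_y,d_z)}{\partial(x,y)}=-\tfrac12\sin2\beta\;X'(y)\,\big(\cos^2x\cos^2X-\sin^2x\sin^2X\big).
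$$

Put $\zeta=\operatorname{sgn}(\sin2\beta)$. The zeros are of two kinds, and $X'\ne0$ at all of them because $2\rho/\pi\notin\mathbb Z$.

1. Each $y$ with $\cos X=0$ gives zeros at $x=\pm\pi/2$, where $d_x=m$. Together they contribute $\zeta\operatorname{sgn}(X'm)$ to $2C$.
2. Each $y$ with $\sin X=0$ gives zeros at $x=0,\pi$, where $d_x=m\pm\cos\beta$. Together they contribute $-\zeta\operatorname{sgn}(X'm)$ if $|m|>|\cos\beta|$, and zero if $|m|<|\cos\beta|$.

These contributions are invariant under $y\to y+\pi$. Restricting to $|y|<\pi/2$, where $X'>0$, gives Eq. (8).

## Appendix C: Proof of the main result

Let $L=N+1\ge2$, so that $\Lambda=L+1/4$ and $\rho=\pi\Lambda$. For $\pi/6\le\varphi\le\pi/3$ we have $\pi/4\le\beta\le3\pi/4$ modulo $2\pi$. The quantity $w=|\cos\beta|$ rises from $0$ at $\varphi=\pi/4$ to $1/\sqrt2$ at either end of the range. The sign $\zeta$ is that of $\varphi-\pi/4$.

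*Thresholds.* Equation (8) involves $2L$ odd values of $\ell$ and $2L+1$ even values $\ell=2k$, with $|k|\le L$. For the latter,

$$
m_{2k}=\frac{p_k}{2}+\frac{k\sin\varphi}{8\Lambda^2},\qquad p_k=\sqrt{1-k^2/\Lambda^2}.
$$

We have $p_L\ge\sqrt{L/2}/\Lambda\ge1/\Lambda$. It follows that

$$
m(y)\ge\frac{p_L}{2}-\frac1{8\Lambda}\ge\frac38\,p_L\qquad\text{whenever }\cos y\ge p_L. \tag{C1}
$$

In particular, all $m_\ell$ are positive.

For $1\le k\le L$, use $1/2\le\sin\varphi\le1$ and $p_{k-1}-p_k\ge(2k-1)/(2\Lambda^2)$ to find

$$
m_{2k}-m_{-2k}\ge\frac{k}{8\Lambda^2},\qquad m_{-2(k-1)}-m_{2k}\ge\frac{2k-1}{8\Lambda^2}.
$$

The thresholds are therefore ordered, independently of $\varphi$, as

$$
m_{-2L}<m_{2L}<m_{-2(L-1)}<\dots<m_2<m_0=\tfrac12 .
$$

The lowest $N+2$ of them have $|k|\ge L/2$, so their spacings are at least $1/(18\Lambda)$. If exactly $r$ thresholds lie below $w$, Eq. (8) gives

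$$
C=\zeta\,[\,2L-(2L+1-r)\,]=\zeta\,(r-1). \tag{C2}
$$

*Lower bound on $|\mathbf d|$.* Suppose $r\ge1$, and let $\delta$ be the distance from $w$ to the nearest threshold. We claim that

$$
\min|\mathbf d|\ge\min\{\delta/5,\;p_L/8\}. \tag{C3}
$$

The norm $|\mathbf d|$ is invariant under $(x,y)\to(x+\pi,y+\pi)$, so we may assume $|y|\le\pi/2$. Consider a point where $\eta=|\mathbf d|<p_L/8$. Then $\eta<1/8$, and $\eta<w/3$ by Eq. (C1). Recall that $|\sin\beta|\ge1/\sqrt2$.

Suppose first that $\sin^2x\ge1/2$. The component $d_y$ gives $|\cos X|\le\sqrt2\eta/w<1/2$, and then $d_z$ gives $|\cos x|\le2\eta$. Since $|X|\le\pi L+\pi/4$, the bound on $\cos X$ forces $|X|<\pi L$, that is, $\cos y>p_L$. By Eq. (C1), $|d_x|\ge3p_L/8-2\eta>\eta$, which is a contradiction.

Hence $\cos^2x>1/2$. The component $d_z$ gives $|\sin X|\le2\eta$, and then $d_y$ gives $w|\sin x|\le\sqrt2\eta$. The first inequality implies $|X-\pi k|\le\pi\eta$ for some $|k|\le L$. Consequently,

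$$
|\sin y-k/\Lambda|\le\frac\eta\Lambda,\qquad |\cos y-p_k|\le\frac{2\eta}{\Lambda p_L}\le2\eta,
$$

so that $|m(y)-m_{2k}|\le2\eta$. The second inequality implies $w(1-|\cos x|)\le\sqrt2\eta$. Together they give $\eta\ge|d_x|\ge\delta-(2+\sqrt2)\eta$. Thus $\eta\ge\delta/5$, which proves Eq. (C3).

*Plateaus.* Fix $r\in\{1,\dots,N+1\}$ and one side of $\varphi=\pi/4$. By continuity, there is a phase on that side at which $w$ lies midway between the $r$th and $(r+1)$th thresholds. There $\delta\ge1/(36\Lambda)$.

The distance from $w$ to any threshold changes with $\varphi$ at a rate below $4$. Hence $\delta\ge1/(72\Lambda)$ within $1/(288\Lambda)$ of this phase. On this interval, Eq. (C3) gives

$$
\min|\mathbf d|\ge\frac1{360\Lambda}.
$$

For our choice of $K$, the parameter $\gamma$ is of order $1/(\sqrt A\,\Lambda\ln\Lambda)$, and

$$
\gamma\ln K=O\!\left(\frac{\ln A}{\sqrt A\,\Lambda}\right).
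$$

A sufficiently large $A$, independent of $N$, therefore satisfies the error condition of Appendix B on all these intervals. Equation (C2) then holds for the exact bands and supplies every integer from $-N$ to $N$. Equation (9) gives a gap at least of order $t/(\Lambda^3\ln\Lambda)$. This proves Eq. (11).

*A single even Chern number.* At $\varphi=\pi/3$ all thresholds lie below $w$, with $\delta>1/5$. Thus $C=2L$, and Eq. (C3) bounds $|\mathbf d|$ below by a constant times $\Lambda^{-1/2}$. It now suffices to take $K$ of order $A\Lambda^3\ln^2\Lambda$. Equation (9) then gives a gap at least of order $t/(\Lambda^2\ln\Lambda)$.

## Appendix D: Arbitrary waveforms

*Upper bound.* Choose the gauge in which bond $2$ lies within the unit cell. Then

$$
H=\sum_it_iS(k_i+\theta_i),
$$

with $k_2=0$ and Brillouin-zone coordinates $k_1,k_3\in[0,2\pi)$. For $i=1,3$ we have $\|\partial_{k_i}H\|=t_i$. Duhamel's formula gives $\|\partial_{k_i}U\|\le t_iT/\hbar$, where $T$ is the period. On the other hand,

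$$
\|\partial_{k_i}U\|^2=(\partial_{k_i}E)^2+\sin^2\!E\,|\partial_{k_i}\mathbf n|^2 .
$$

The definition of $\Delta$ implies $\min(E,\pi-E)\ge\Delta T/2\hbar$, and hence $\sin E\ge\Delta T/\pi\hbar$. It follows that $|\partial_{k_i}\mathbf n|\le\pi t_i/\Delta$. Equation (4) yields $|C|\le\pi^3t_1t_3/\Delta^2$, which is Eq. (12).

*Attaining the scaling.* On the $120^\circ$ lattice, shake perpendicular to bond $i$ at frequency $\Omega$ for an integer number of cycles. Choose the amplitude so that the other two Peierls phases are $\pm j_0\sin\Omega\tau$. These two bonds average to zero. As $\Omega\to\infty$, a burst of duration $\hbar\alpha/t$ therefore converges, uniformly in quasimomentum, to

$$
P_i(\alpha)=e^{-i\alpha S(k_i)} .
$$

Consider first $U_1(k_1,k_3)=P_3(\alpha)P_2(\alpha)P_1(\alpha)$, a three-step sequence of the type introduced in ref. [20]. The Baker–Campbell–Hausdorff formula gives

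$$
i\ln U_1=\alpha\sum_iS(k_i)+\alpha^2\big[\sin k_1-\sin k_3+\sin(k_1-k_3)\big]\sigma_z+O(\alpha^3).
$$

At the Dirac points $k_1=-k_3=\pm2\pi/3$, the bracket equals $\pm\sqrt3/2$. The two masses are opposite, so $U_1$ is gapped with $|C|=1$ for small $\alpha$. Fix such an $\alpha$.

We lengthen the hops using the identity

$$
P_i(\pi/2)\,S(\lambda)\,P_i(3\pi/2)=S(2k_i-\lambda).
$$

Conjugating first with bond $2$ and then with bond $i$ sends $\lambda$ to $\lambda+2k_i$. Apply $\lfloor n/2\rfloor$ such pairs to $P_2(\alpha)$ if $n$ is even, or to $P_i(\alpha)$ if $n$ is odd. This produces $e^{-i\alpha S(nk_i)}$ in a time $O(n\hbar/t)$.

We thus obtain the Floquet operator $U_1(nk_1,nk_3)$ with period $T=O(n\hbar/t)$. Its Chern number is $n^2$ times that of $U_1$. Its range of eigenphases is unchanged, so its gap is at least a constant times $t/n$. The sequence is finite, and a sufficiently large finite $\Omega$ preserves the Chern number and at least half of this gap. This proves Eq. (13).

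## References

[1] F. D. M. Haldane, Phys. Rev. Lett. **61**, 2015 (1988).

[2] T. Oka and H. Aoki, Phys. Rev. B **79**, 081406 (2009).

[3] G. Jotzu *et al.*, Nature **515**, 237 (2014).

[4] J. H. Kang and Y. Shin, Phys. Rev. A **102**, 063315 (2020).

[5] J. Minguzzi *et al.*, Phys. Rev. Lett. **129**, 053201 (2022).

[6] P. Zhao, Y. Wei, Z. Hu, S. Jin, X. Chen and X.-J. Liu, arXiv:2603.01760.

[7] A. Verdeny and F. Mintert, Phys. Rev. A **92**, 063615 (2015).

[8] Á. R. Puente-Uriona, G. Pettini and M. Modugno, arXiv:2402.12113.

[9] Y. Wang, A.-S. Walter, G. Jotzu and K. Viebahn, Phys. Rev. A **107**, 043309 (2023); arXiv:2301.05229.

[10] *Spin-selective Floquet topology and anomalous transverse transport in bicircularly driven honeycomb antiferromagnets*, arXiv:2612.16147.

[11] Á. Gómez-León, P. Delplace and G. Platero, arXiv:1309.5402.

[12] P. M. Perez-Piskunow, L. E. F. Foa Torres and G. Usaj, Phys. Rev. A **91**, 043625 (2015).

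[13] D. Y. H. Ho and J. Gong, Phys. Rev. Lett. **109**, 010601 (2012).

[14] T.-S. Xiong, J. Gong and J.-H. An, Phys. Rev. B **93**, 184306 (2016).

[15] L. Zhou and J. Gong, Phys. Rev. B **97**, 245430 (2018); arXiv:1804.06407.

[16] D. H. Dunlap and V. M. Kenkre, Phys. Rev. B **34**, 3625 (1986).

[17] S. N. Shevchenko, S. Ashhab and F. Nori, Phys. Rep. **492**, 1 (2010).

[18] M. S. Rudner, N. H. Lindner, E. Berg and M. Levin, Phys. Rev. X **3**, 031005 (2013).

[19] Y. Onishi and L. Fu, Phys. Rev. X **14**, 011052 (2024).

[20] T. Kitagawa, E. Berg, M. Rudner and E. Demler, Phys. Rev. B **82**, 235114 (2010).

[21] A. Quelle, C. Weitenberg, K. Sengstock and C. Morais Smith, New J. Phys. **19**, 113010 (2017).

[22] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. VIII.

[23] D. Sticlet, F. Piéchon, J.-N. Fuchs, P. Kalugin and P. Simon, Phys. Rev. B **85**, 165456 (2012).
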